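\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{\mathcal O}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\N{\mathcal N}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\Z{\mathcal Z}
\def\cP{\mathcal P}
\def\PP{\mathbb P}
\def\mm{\mathfrak m}
\def\ev{\mathrm{ev}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{introdefinition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Ampleness of generated sheaves and generalized Picard bundles]
{Ampleness of generated sheaves and of generalized Picard bundles, via Nakai's criterion}
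\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Pareschi's two ampleness theorems, for generated sheaves on abelian varieties and for naive Fourier-Mukai-Poincar\'e transforms. Both follow from one lemma on line bundles, which uses only Nakai's criterion and the seesaw theorem. Debarre's criterion, on which the original proofs rest, becomes a special case. For naive transforms the argument needs no reducedness or Cohen-Macaulay assumption, and gives a necessary and sufficient condition for ampleness. We also show that the accompanying generation statement for naive transforms can fail for sheaves with embedded components, and we prove it under a corrected hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: from twisted sections to ampleness}
Pareschi and Popa \cite{reg1} observed that a sheaf on an abelian variety can often be generated by sections of its twists by algebraically trivial line bundles, and called it \emph{continuously globally generated} (CGG) when any non-empty open set of twists suffices. Debarre proved that such sheaves are ample (\cite[Corollary 3.2]{debarre}). In \cite{P} Pareschi extended this criterion, applied it to a large class of generalized Picard bundles, and derived results in Brill-Noether theory. The purpose of this paper is to prove his ampleness theorems directly.

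The ground field $k$ is algebraically closed, of any characteristic. Sheaves are coherent, points are closed (except for associated points), and subvarieties are closed and integral. For an abelian variety $A$ we write $\widehat A=\mathrm{Pic}^0A$. The restrictions of the normalized Poincar\'e bundle $\cP$ to $A\times\{\alpha\}$ and to $\{a\}\times\widehat A$ are denoted $P_\alpha$ and $P_a$. The map $a\mapsto P_a$ identifies $A$ with the dual of $\widehat A$. The fiber of a sheaf $\G$ at $x$ is $\G_{|x}$. A sheaf $\G$ is \emph{ample} (resp.\ \emph{nef}) if the line bundle $\OO(1)$ on $\PP(\G)=\mathrm{Proj}\,\mathrm{Sym}\,\G$ is so. Throughout,
\[
f:X\rightarrow A
\]
is a morphism from an arbitrary projective scheme to an abelian variety.

\subsection{Ampleness of generated sheaves}
We recall the terminology of \cite{P}.

\begin{introdefinition}
Let $\G$ be a sheaf on $X$. To an open set $U\subseteq\widehat A$ corresponds the map
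\[
\ev_U:\bigoplus_{\alpha\in U}H^0(\G\otimes f^*P_\alpha)\otimes f^*P_\alpha^{-1}\longrightarrow\G .
\]
One calls $\G$ \emph{generated} if $\ev_{\widehat A}$ is onto. One calls it \emph{generated by} a finite set $\Z$ of subvarieties of $\widehat A$ if $\ev_U$ is onto whenever $U$ intersects every member of $\Z$.\footnote{The condition is unchanged if $\Z$ is replaced by the subset of its minimal members.} A subvariety $Z$ \emph{spans} an abelian variety if some sum $Z+\dots+Z$ fills it.
\end{introdefinition}

In addition, we call a subset of an abelian variety \emph{degenerate} if it lies in a coset of a proper closed subgroup (possibly disconnected). If $Z$ is degenerate then so is every sum $Z+\dots+Z$. Hence \emph{a spanning subvariety is non-degenerate}, and this is all we will use about spanning.

\begin{theoremalpha}[Generated sheaves; {\cite[Theorems A and 2.2.2]{P}}]\label{A}
Let $\G$ be a sheaf on $X$.

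\noindent (a) If $\G$ is generated, it is nef.

\noindent (b) If $f$ is finite and $\G$ is generated by a set of subvarieties each of which spans $\widehat A$, then $\G$ is ample.
\end{theoremalpha}

The proof of (b) in \cite{P} studies generation under tensor products, deduces that a high symmetric power of $\G$ is CGG, applies Debarre's theorem (which in turn goes through global generation after an isogeny), and returns to $\G$ by a result of Kubota \cite{kubota}. We replace all these steps by Lemma \ref{key}. Debarre's theorem is the case $\Z=\{\widehat A\}$.

The model for that lemma is the classical proof, by Nakai's criterion, of the negativity of Picard bundles (Fulton-Lazarsfeld \cite[\S2]{FL}; see also \cite[Chapter VII]{acgh} and \cite[\S6.3.C]{laz2}). There one cuts a family of divisors by the condition of passing through a moving point. What we add is that the seesaw theorem alone forces the cut to be non-empty, so that the method applies to arbitrary sheaves.

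\subsection{Ampleness of naive FMP transforms}\label{intro-naive}
Let $\omega_X^\bullet$ be the dualizing complex of $X$ over $k$, and $D(\F)=\mathbf R\mathcal Hom(\F,\omega_X^\bullet)$. Let $p,q$ be the projections of $X\times\widehat A$. For a sheaf $\F$ on $X$ we put
\begin{equation}\label{def-T}
\K(\F)=\mathbf Rq_*\bigl(p^*D(\F)\otimes(f\times\id)^*\cP^{-1}\bigr),\qquad \T(\F)=\mathcal H^0(\K(\F)).
\end{equation}
When $X$ is Cohen-Macaulay of pure dimension $d$ we have $\omega_X^\bullet=\omega_X[d]$, so $\T(\F)$ is the \emph{naive Fourier-Mukai-Poincar\'e (FMP) transform} of \cite{P}. Duals of Picard bundles are the basic examples.

Let $\Z(\F)$ be the finite set of closures of associated points of $\F$.\footnote{This agrees with the definition in \cite{P} by means of the torsion filtration $T_\bullet(\F)$. Indeed the generic points of $\Supp T_e(\F)$ are associated to $\F$, and the closure of an associated point, if $e$-dimensional, is a component of $\Supp T_e(\F)$.} For a section $s$ of $\F\otimes f^*P_\alpha$, we denote by $\Supp s$ the closed set where the \emph{germ} of $s$ is non-zero. Its irreducible components belong to $\Z(\F)$.

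\begin{theoremalpha}[Ampleness of naive FMP transforms]\label{B}
Let $\F$ be any sheaf on $X$. Then $\T(\F)$ is nef. It is ample if and only if $f(\Supp s)$ is non-degenerate for every $\alpha\in\widehat A$ and every non-zero $s\in H^0(\F\otimes f^*P_\alpha)$.

In particular, $\T(\F)$ is ample if $f(Z)$ spans $A$ for all $Z\in\Z(\F)$.
\end{theoremalpha}

The last sentence is the ampleness assertion of \cite[Theorem D]{P}. There it is assumed in addition that $X$ is reduced, equidimensional and Cohen-Macaulay, and that
\begin{equation}\label{red}
\text{the scheme-theoretic support of each subsheaf of $\F$ is reduced.}
\end{equation}
The first assertion extends the nefness of generic vanishing (GV) sheaves, due to Pareschi and Popa \cite{reg3}.

\subsection{Generation of naive FMP transforms: a correction}
The other assertion of \cite[Theorem D]{P}, from which ampleness is deduced there, is that under (\ref{red}) the sheaf $\T(\F)$ is generated by a subset of $f(\Z(\F))=\{f(Z)\mid Z\in\Z(\F)\}$. We do not prove this as stated, because in that generality it is false (Example \ref{counter}).

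Let us call a local section of $\F$ \emph{null} if its value in $\F_{|x}$ is zero at every point $x$ of its domain. The proof of \cite[Proposition 4.1.1]{P} infers from (\ref{red}) that null sections are zero. This is right when $\F$ has no embedded associated points (Remark \ref{no-null}), but not in general. The corrected statement is as follows.

\begin{theoremalpha}[Generation of naive FMP transforms]\label{C}
(a) If all null local sections of $\F$ are zero, then $\T(\F)$ is generated by $f(\Z(\F))$.

\noindent (b) Let $X=A$ and $f=\id$, and let $H$ be an ample line bundle. If $\F$ has a non-zero null local section, then for $m\gg0$ the sheaf $\T(\F\otimes H^m)$ is locally free and not generated.
\end{theoremalpha}

Thus, on abelian varieties, the hypothesis of (a) is the weakest possible among those which, like (\ref{red}), are insensitive to twisting by line bundles. The idea of (a) is due to Schnell, who treated torsion free sheaves on $A$ (\cite[Theorem 4.1]{schnell}), and it is also the idea used in \cite{P}. Theorem \ref{B} does not depend on Theorem \ref{C}. Since the Brill-Noether applications in \cite[\S5]{P} need only the ampleness of $\T(\F)$, they are not affected by the correction.

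\section{Generated sheaves and Nakai's criterion}

This section contains the lemma on which the paper is based, followed by the proof of Theorem~\ref{A}.

\subsection{The basic lemma}
We use two textbook results.

\noindent{\bf (i)} \emph{Nakai's criterion} (\cite[Chapter III, \S1]{kleiman}). A line bundle $L$ on a projective scheme is ample if and only if $(L^{\dim V}\cdot V)>0$ for all subvarieties $V$.

\noindent{\bf (ii)} \emph{Seesaw theorem} (\cite[\S5, Corollary 6]{mumford}). Let $V$ be a complete variety, $T$ a variety and $M$ a line bundle on $V\times T$. The set of $t\in T$ such that $M_{|V\times\{t\}}$ is trivial is closed. If it is all of $T$, then $M$ is the pullback of a line bundle on $T$.

\begin{lemma}\label{key}
Let $h:Y\rightarrow B$ be a morphism from a projective scheme to an abelian variety, and let $L$ be a line bundle on $Y$. For a subvariety $V\subseteq Y$ put
\[
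S(V)=\{\beta\in\widehat B\mid H^0(V,(L\otimes h^*P_\beta)_{|V})\neq0\}.
\]
(a) If every $S(V)$ is non-empty, then $L$ is nef.

\noindent (b) If every $S(V)$ is non-degenerate, and $L$ is ample on each subvariety which $h$ maps to a point, then $L$ is ample.
\end{lemma}

\begin{proof}
The line bundles $L\otimes h^*P_\beta$ are numerically equivalent to $L$. Taking for $V$ a curve, this gives (a).

For (b) we show that $(L^n\cdot V)>0$ by induction on $n=\dim V$. If $h(V)$ is a point, and in particular if $n=0$, this holds by hypothesis. Otherwise consider the subgroup
\[
K=\{\beta\in\widehat B\mid (h^*P_\beta)_{|V}\text{ is trivial}\},
\]
which is closed by {\bf (ii)}. It is not all of $\widehat B$: if it were, then by {\bf (ii)} the line bundle $P_{h(v)}$ on $\widehat B$ would be independent of $v\in V$, and $h(V)$ would be a point.

The $\beta$ for which $(L\otimes h^*P_\beta)_{|V}$ is trivial lie in a single coset of $K$, and $S(V)$ does not. So for some $\beta$ this line bundle is non-trivial and has a non-zero section. The divisor $E$ of that section is effective and non-zero, hence by induction
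\[
(L^n\cdot V)=(L^{n-1}\cdot E)>0.
\]
We conclude by {\bf (i)}.
\end{proof}

\subsection{Theorem \ref{A}}
We apply the lemma to $Y=\PP(\G)$, $L=\OO(1)$ and $h=f\circ\pi$, where $\pi:Y\rightarrow X$ is the projection.

\begin{proof}[Proof of Theorem \ref{A}]
Let $V\subseteq Y$ be a subvariety. Since $L$ is a quotient of $\pi^*\G$, the surjectivity of $\ev_U$ makes $L_{|V}$ a quotient of a sum of line bundles $(h^*P_\alpha^{-1})_{|V}$ with $\alpha\in U$. Therefore
\begin{equation}\label{meets}
\ev_U\text{ is surjective}\quad\Longrightarrow\quad U\cap S(V)\neq\emptyset .
\end{equation}
With $U=\widehat A$, this and Lemma \ref{key}(a) prove (a).

In case (b), let $U$ be the complement of a coset of a proper closed subgroup. It meets every spanning subvariety, hence by (\ref{meets}) it meets $S(V)$. This says that $S(V)$ is non-degenerate. As $f$ is finite, a subvariety mapped to a point by $h$ lies in a projective space $\PP(\G_{|x})$, where $L$ is ample. So Lemma \ref{key}(b) applies.
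\end{proof}

\section{Ampleness of naive FMP transforms}

Here we apply the same lemma to $\PP(\T(\F))$. Mukai's equivalence is not needed.

\subsection{Generalities}
All we need about $\T$ is contained in the following standard consequences of duality (\cite{RD}) and base change. For $X=A$ they can be found in \cite{schnell}.

\begin{lemma}\label{formal}
(a) $\T(\F)_{|\alpha}\cong H^0(\F\otimes f^*P_\alpha)^\vee$, functorially in $\F$.

\noindent (b) An exact sequence $0\to\F'\to\F\to\F''\to0$ induces an exact sequence $\T(\F'')\to\T(\F)\to\T(\F')\to0$.

\noindent (c) $\T(k(x))\cong\K(k(x))\cong P_{f(x)}^{-1}$ for all $x\in X$.
\end{lemma}

\begin{proof}
The complex $\K(\F)$ is bounded with coherent cohomology. Base change for the flat morphism $q$ and Serre duality on $X$ give, functorially in $\F$,
\begin{equation}\label{fiber}
\K(\F)\otimes^{\mathbf L}k(\alpha)\cong\mathbf R\Gamma\bigl(X,D(\F\otimes f^*P_\alpha)\bigr)\cong\mathbf R\Gamma(X,\F\otimes f^*P_\alpha)^\vee .
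\end{equation}
The last complex has no cohomology in positive degree. By Nakayama's lemma neither has $\K(\F)$. Hence $\mathcal H^0$ commutes with base change, which gives (a), and the long exact sequence of cohomology sheaves gives (b). Finally (c) follows from $D(k(x))\cong k(x)$.
\end{proof}

\subsection{Theorem \ref{B}}
Let $\pi:Y=\PP(\T(\F))\rightarrow\widehat A$ be the projection and $L=\OO(1)$, which is ample on the fibers of $\pi$. We use Lemma \ref{key} with $h=\pi$, so that the sets $S(V)$ are now subsets of $A$.

\begin{proof}[Proof of nefness, and of the sufficiency of the condition]
Let $V\subseteq Y$ be a subvariety. Choose $y\in V$ and let $\alpha=\pi(y)$. By Lemma \ref{formal}(a), the quotient $\T(\F)_{|\alpha}\rightarrow L_{|y}\cong k$ is the pairing with a non-zero section $s\in H^0(\F\otimes f^*P_\alpha)$. By Lemma \ref{key} it is enough to prove that
\begin{equation}\label{inclusion}
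f(\Supp s)\subseteq S(V).
\end{equation}
For a sheaf $\N$ on $X$ let $M(\N)=\Hom\bigl((\pi^*\T(\N))_{|V},L_{|V}\bigr)$. By Lemma \ref{formal}(b) the functor $M$ is covariant and left exact.

Let $x\in\Supp s$. By Krull's intersection theorem there is a quotient $\N=\F/\mm_x^n\F$ such that the image $\bar s\in H^0(\N\otimes f^*P_\alpha)$ of $s$ is non-zero. The composition
\[
\pi^*\T(\N)\longrightarrow\pi^*\T(\F)\longrightarrow L
\]
is, on the fibers at $y$, the pairing with $\bar s$. Hence $M(\N)\neq0$. Since $\N$ has a finite filtration with quotients $k(x)$, left exactness gives $M(k(x))\neq0$. By Lemma \ref{formal}(c) this means that $f(x)\in S(V)$, which proves (\ref{inclusion}).

The last sentence of the theorem follows, because the support of a non-zero section contains a member of $\Z(\F)$.
\end{proof}

At this point both ampleness theorems of \cite{P} are proved.

\subsection{The converse}
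It remains to see that the condition of Theorem \ref{B} is necessary. This is not used elsewhere in the paper.

\begin{proof}[Proof of the necessity of the condition]
Suppose that $0\ne s\in H^0(\F\otimes f^*P_\alpha)$ and that $f(\Supp s)$ lies in a coset of a proper closed subgroup $K$. Let $\rho:A\rightarrow C=A/K$ be the quotient, so that $\dim C>0$. Let $c\in C$ be the image of the coset, and $X_c$ the scheme-theoretic fiber of $\rho\circ f$ over $c$.

The sections of $\F\otimes f^*P_\alpha$ supported set-theoretically on $X_c$ form a non-zero $\OO_{C,c}$-module of finite length. So we may assume that $\mm_c\,s=0$. Then the image $\G\subseteq\F$ of $s:f^*P_\alpha^{-1}\rightarrow\F$ is a sheaf on $X_c$, and $H^0(\G\otimes f^*P_\alpha)\ne0$. Duality commutes with closed immersions, hence $\T(\G)$ can be computed on $X_c$.

Consider the finite morphism $j:\widehat C\rightarrow\widehat A$, $\gamma\mapsto\alpha+\rho^*\gamma$. The pullback of $\cP$ to $X_c\times\widehat C$ is $(f^*P_\alpha)_{|X_c}\boxtimes P_c$. Therefore base change in (\ref{def-T}) yields
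\[
j^*\T(\G)\cong H^0(\G\otimes f^*P_\alpha)^\vee\otimes P_c^{-1}.
\]
By Lemma \ref{formal}(b) it follows that $P_c^{-1}$ is a quotient of $j^*\T(\F)$. So $j$ lifts to a finite morphism $\widehat C\rightarrow Y$ under which $L$ pulls back to a numerically trivial line bundle. Hence $L$ is not ample.
\end{proof}

\section{Generation of naive FMP transforms}

In this section we prove Theorem \ref{C} and compare its hypothesis with (\ref{red}).

\subsection{Theorem \ref{C}}
By Lemma \ref{formal}, a homomorphism $\lambda:\F\rightarrow k(x)$ induces a map $\T(\lambda):P_{f(x)}^{-1}\rightarrow\T(\F)$. Its image in the fiber $H^0(\F\otimes f^*P_\alpha)^\vee$ is spanned by the linear form
\begin{equation}\label{form}
s\longmapsto\lambda(s(x))\in (f^*P_\alpha)_{|x}\cong k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
(a) Let $U\subseteq A$ be an open set meeting every member of $f(\Z(\F))$. Then $f^{-1}(U)$ contains all associated points of $\F$. Fix $\alpha\in\widehat A$. A section $s$ killed by all the forms (\ref{form}) with $x\in f^{-1}(U)$ is null on $f^{-1}(U)$. Hence it is zero there, and so it is zero. Thus these forms span $\T(\F)_{|\alpha}$, and $\ev_U$ is surjective by Nakayama's lemma.

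(b) The null sections form a coherent subsheaf of $\F$. Indeed, if $s$ is a section and $u$ a function on an affine open set, then $s/u^n$ is null on $\{u\neq0\}$ if and only if $us$ is null. So, by Serre's theorems, after replacing $\F$ by $\F\otimes H^m$ with $m\gg0$, there is a non-zero null section $s\in H^0(\F)$, and $H^i(\F\otimes P_\alpha)=0$ for all $i>0$ and all $\alpha$. By (\ref{fiber}), $\K(\F)\cong\T(\F)$ is then a locally free sheaf.

For $X=A$ the functor $\K$ is an anti-equivalence of bounded derived categories of coherent sheaves (\cite[Theorem 2.2]{mukai}, combined with duality). Hence \emph{every} map $P_x^{-1}\rightarrow\T(\F)$ equals $\T(\lambda)$ for some $\lambda:\F\rightarrow k(x)$. At $\alpha=0$ all the forms (\ref{form}) kill $s$, so they do not span $H^0(\F)^\vee$. Therefore $\T(\F)$ is not generated.
\end{proof}

\subsection{Null sections and reduced supports}
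Condition (\ref{red}) is sufficient in the absence of embedded components, but not in their presence.

\begin{remark}\label{no-null}
Suppose that the scheme-theoretic support $W$ of $\F$ is reduced and that $\F$ has no embedded associated points. Then $\F$ is a locally free $\OO_W$-module on a dense open subset of $W$. A null section is zero on this subset, which contains all associated points, so it is zero. Hence Theorem \ref{C}(a) applies to such sheaves, for instance to torsion free sheaves on a reduced scheme. It also applies to subsheaves of their direct sums.
\end{remark}

\begin{example}[Condition (\ref{red}) does not imply generation]\label{counter}
Let $\dim A\ge2$ and let $H$ be a very ample line bundle on $A$. Let $t$ be a general section of $H\oplus H$, so that its zero scheme $Z$ is non-empty and smooth of codimension two. Define\footnote{Locally this is $R^2/I\cdot(u,v)$, where $I$ is the ideal generated by $u$ and $v$. Modules of this shape are known from the theory of radicals of submodules, see \cite{JS}.}
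\[
\F=(H\oplus H)/\I_Z\cdot t .
\]
The Koszul complex of $t$ gives an exact sequence
\[
0\longrightarrow\OO_Z\longrightarrow\F\longrightarrow\I_Z\otimes H^2\longrightarrow0,
\]
in which $1\in\OO_Z$ maps to the class $\bar t$ of $t$. A subsheaf of $\F$ either has rank one, and then its annihilator is zero, or is an ideal of $\OO_Z$, and then its annihilator is radical because $Z$ is reduced. So all the sheaves $\F\otimes H^m$ satisfy (\ref{red}).

However, the non-zero section $\bar t$ is null. Off $Z$ its germ is zero, and at a point of $Z$ already the value of $t$ is zero. By Theorem \ref{C}(b), for $m\gg0$ the vector bundle $\T(\F\otimes H^m)$ is not generated, contrary to the first assertion of \cite[Theorem D]{P}. By Mukai's inversion formula it is a GV sheaf with transform $\F\otimes H^m$, so \cite[Theorem F(a)]{P} needs the same correction.

Finally, take for $A$ a simple abelian threefold. Then $Z$ is an irreducible curve, and both members of $\Z(\F)=\{A,Z\}$ span $A$. By Theorem \ref{B} the bundle $\T(\F\otimes H^m)$ is ample, although it is not generated. So the ampleness assertion of \cite[Theorem D]{P} holds in full, but it includes cases to which Theorem \ref{A} does not apply.
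\end{example}

\end{document}
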